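\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cG}{\mathscr G}
\newcommand{\cR}{\mathscr R}
\newcommand{\oM}{\overline M}
\newcommand{\ocM}{\overline{\mathscr M}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\para}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\title[Nonexistence of fake hermitian symmetric spaces]
{A short proof of the nonexistence of arithmetic fake compact hermitian symmetric spaces of type other than $A_n$ $(n\leqslant 4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} {\it Prasad and Yeung proved that an irreducible arithmetic fake compact hermitian symmetric space is of type $A_n$ with $n\leqslant 4$. We give a short proof which treats inner and outer forms together. The Deligne--Ribet bound for denominators of $L$-values reduces the problem to a property of the field of definition $k$ alone, so no extension of $k$ has to be determined. For $k\neq\Q$, one inequality and nineteen values of Dedekind zeta-functions finish the proof. For $k=\Q$, Bertrand's postulate replaces all estimates and tables.}

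\medskip
\noindent{\it Keywords:} arithmetic lattices, volume formula, special values of $L$-functions.

\smallskip
\noindent{\it Mathematics subject classification:} Primary 22E40, 11F06; Secondary 11R42.

\section{Introduction}

\para{1.1} Let $\overline\cG$ be a connected center-free semi-simple real Lie group without compact factors. Assume that its symmetric space $X$ is hermitian, and write $X_u$ for the compact dual. Let $\Pi\subset\overline\cG$ be an irreducible, cocompact, torsion-free arithmetic subgroup. Following [PY3], $X/\Pi$ is called an {\it (irreducible) arithmetic fake compact hermitian symmetric space} if it has the Betti numbers of $X_u$. The simple factors of $\overline\cG$ have a common absolute type, which is called the {\it type} of $X/\Pi$. It is one of $A_n$, $B_n$ or $C_n$ $(n\geqslant2)$, $D_n$ $(n\geqslant4)$, $E_6$, $E_7$.

\para{1.2} We give a new proof of two theorems of G.~Prasad and S.-K.~Yeung.

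\begin{theo}
Every irreducible arithmetic fake compact hermitian symmetric space is of type $A_n$ for some $n$.
\end{theo}

\begin{theo}
If such a space is of type $A_n$, then $n\leqslant4$.
\end{theo}

Theorem 2 for even $n$ was obtained in [PY2], and the remaining assertions in [PY3]. There are examples of types $A_2$ and $A_4$ ([PY1], [PY2]), and type $A_3$ is studied in [PY4]. The original proofs attach to $\Pi$ a pair of number fields $(k,\ell)$. They bound both discriminants, type by type, with the Brauer--Siegel theorem and regulator estimates. They then exclude more than four hundred pairs by computing a product $\cR$ of $L$-values for each.

We keep the framework of those papers: the volume formula of [P], the cohomological index estimate of [BP], the idea of examining the numerator of $\cR$, and the use of the Hasse principle and of Hilbert class fields. Emery [E] applied that framework to ${\rm Spin}(n,1)$. Like him, we use a class number bound which is linear in the discriminant, and we certify zeta-values by bounding their denominators.

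Two steps are new. First, the theorem of Deligne--Ribet and Cassou-Nogu\`es shows that a large prime cannot cancel between the factors of $\cR$. Hence one value of $\zeta_k$ excludes all $\ell$ and all types at once, and crude discriminant bounds suffice. Second, for $k=\Q$, one local factor of the volume is incompatible with the possible denominators of $\cR$, whatever $\ell$ and $n>4$ may be. This uses primitive prime divisors in the manner of Zsigmondy [Z]. (For $n=5,7$ and a few small primes, the same local factor is examined numerically in [PY3], 9.6.)

No result of [PY1]--[PY4] is assumed. The numerical input consists of the standard facts about discriminants in 3.1 and the nineteen values in 4.2, which can be checked with a pocket calculator (4.3).

\para{1.3} From now on we suppose that $X/\Pi$ is a counterexample to Theorem 1 or 2. Of the condition on Betti numbers we retain only the equality $\chi(\Pi)=\chi(X_u)>0$ of Euler--Poincar\'e characteristics.

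By arithmeticity there are a totally real field $k$, of degree $d$, and an absolutely almost simple simply connected $k$-group $G$, of absolute rank $n$, with the following properties (see [BP], \S1). Let $C$ be the center of $G$ and $\varphi:G\to\overline G=G/C$ the quotient map. Let $\cG$ be the product of those groups $G(k_v)$, $v$ real, which are noncompact, and let $r$ be their number. Then $\overline\cG=\varphi(\cG)$, and $\Pi$ is an arithmetic subgroup of $\overline G(k)$. Note that $\Pi\subset\varphi(G(k_v))$ for every real $v$. Since $\Pi$ is cocompact, $G$ is $k$-anisotropic.

Let $\ell$ be the smallest extension of $k$ over which $G$ is of inner type; for type $^6D_4$ take instead a cubic subextension of that field. Let $s$ be the order of $C$. At each real place $G$ is an inner twist of the compact form. This leaves three cases (for the centers see [PlR], \S6.5).

\begin{itemize}
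\item[(a)] $G$ is of type $B_n$, $C_n$ or $E_7$ ($s=2$), or is a non-triality form of type $D_n$ with $n$ even ($s=4$). Then $\ell$ is totally real and $C\cong R_{L/k}(\mu_2)$, where $L=k\times k$ for inner forms of type $D_n$ and $L=\ell$ otherwise.
\item[(b)] $G$ is a triality form of type $D_4$ ($s=4$). Then $L:=\ell$ is totally real and cubic over $k$, and $C$ is the kernel of the norm $R_{\ell/k}(\mu_2)\to\mu_2$.
\item[(c)] $G$ is of type $A_n$ with $n\geqslant5$, $D_n$ with $n$ odd, or $E_6$ ($s=n+1$, $4$, $3$). Then $L:=\ell$ is totally complex and quadratic over $k$, and $C$ is the kernel of the norm $R_{\ell/k}(\mu_s)\to\mu_s$.
\end{itemize}

Let $m_1\leqslant\dots\leqslant m_n$ be the exponents of $G$. Up to order, they are
\begin{gather*}
A_n:\ 1,2,\dots,n;\qquad B_n,C_n:\ 1,3,\dots,2n-1;\qquad D_n:\ 1,3,\dots,2n-3,\ n-1;\\
E_6:\ 1,4,5,7,8,11;\qquad E_7:\ 1,5,7,9,11,13,17.
\end{gather*}
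Put $N=m_n+1$, so that $s\leqslant N$. For a number field $F$, we write $D_F$ for its absolute discriminant, $h_F$ for its class number and $U_F$ for its unit group. Finally,
$$\rho=D_k^{1/d},\qquad f=D_\ell/D_k^{[\ell:k]},\qquad c=[L:k].$$

\section{Preliminaries}

\para{2.1} For each finite place $v$, the bounded subgroup $\Pi$ of $\overline G(k_v)$ fixes a point $x_v$ of the Bruhat--Tits building. For almost all $v$ we can, and do, take the hyperspecial point given by a fixed integral model of $G$. The stabilizer $P_v$ of $x_v$ in $G(k_v)$ is a parahoric subgroup. The arithmetic group $\Lambda=G(k)\cap\prod_vP_v$ contains $\Lambda_0=G(k)\cap\varphi^{-1}(\Pi)$.

Let $\Delta$ be the image of $\Pi$ under the coboundary map $\delta:\overline G(k)\to H^1(k,C)$. It is a finite abelian group killed by $s$, and
$$1\to C(k)\to\Lambda_0\to\Pi\to\Delta\to1$$
is exact. Let $\mu$ be the Haar measure on $\cG$ used in [P]. By the proportionality principle, $|\chi(\Lambda_0)|=\chi(X_u)\mu(\cG/\Lambda_0)$ ([BP], 4.2). As $\chi(\Pi)=\chi(X_u)$, we get
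\begin{equation}\label{basic}
\#\Delta/\#C(k)=[\Lambda:\Lambda_0]\,\mu(\cG/\Lambda).
\end{equation}

\para{2.2} Let $\ff_v$ be the residue field at $v$ and $q_v$ its order. Let $\oM_v$ be the reductive $\ff_v$-group attached to $P_v$. Let $\ocM_v$ be the one attached to a special parahoric subgroup of maximal volume in the quasi-split inner form of $G$. Put
$$e_v=\frac{q_v^{(\dim\oM_v+\dim\ocM_v)/2}}{\#\oM_v(\ff_v)},\qquad
e'_v=e_v\,\frac{\#\ocM_v(\ff_v)}{q_v^{\dim\ocM_v}}.$$
The two groups have the same absolute rank $n_v$, namely the rank of $G$ over the maximal unramified extension of $k_v$. Hence $e'_v$ is the quotient of the prime-to-$q_v$ parts of $\#\ocM_v(\ff_v)$ and $\#\oM_v(\ff_v)$.

By Proposition 2.10 of [P], $e_v>1$ for all $v$. By the same proposition, unless $G$ is quasi-split over $k_v$ and $P_v$ is special,
\begin{equation}\label{local}
e_v\geqslant q_v^{n_v+1}/(q_v+1)\geqslant 2^{n_v+1}/3.
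\end{equation}

Define
$$\beta_m(x)=\frac{m!\,x^{m+1/2}}{(2\pi)^{m+1}},\qquad \Phi(x)=\prod_{j=1}^n\beta_{m_j}(x).$$
Since $\dim G=\sum(2m_j+1)$ and the Tamagawa number of $G$ is $1$, Prasad's formula ([P], Theorem 3.7) reads
\begin{equation}\label{vol}
\mu(\cG/\Lambda)=\Phi(\rho)^d f^{\mathfrak s/2}\prod_ve_v .
\end{equation}
Here $f=1$ for inner forms, and the integer $\mathfrak s$ is at least $7$ for all outer forms in 1.3. Collecting the Euler factors $e_v/e'_v$ and applying the functional equations gives the rational form of the formula (cf.~[G]):
\begin{equation}\label{rat}
\mu(\cG/\Lambda)=\cR\prod_ve'_v,\qquad \cR=2^{-dn}\Big|\prod_{j=1}^nZ_j(-m_j)\Big|.
\end{equation}
In this product $Z_j=\zeta_k$, with the following exceptions, where $\zeta_{\ell|k}=\zeta_\ell/\zeta_k$. For the outer forms in case (a), $Z_j=\zeta_{\ell|k}$ for one of the two exponents equal to $n-1$. In case (b), the two exponents equal to $3$ together contribute the single value $\zeta_{\ell|k}(-3)$. In case (c), $Z_j=\zeta_{\ell|k}$ for all even $m_j$. We call these values, which are nonzero rational numbers, the {\it factors} of $\cR$.

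\para{2.3} The next lemma is stated in [PY3], 2.5, as the outcome of case-by-case computations; for type $A_n$ see also [GM]. Here is a uniform proof.

\begin{lemm}
Each $e'_v$ is an integer.
\end{lemm}

\begin{proof}
Let $K$ be the maximal unramified extension of $k_v$. Choose a maximal $K$-split torus $S$, defined over $k_v$, whose apartment contains $x_v$. Let $W$ be the Weyl group of $G_K$ relative to $S$. It acts on $V=X_*(S)\otimes\C$, and so does the Frobenius element $\theta$, with finite order.

The reduction of $S$ is a maximal torus of $\oM_v$, whose Weyl group $W'$ is a reflection subgroup of $W$ ([Ti2], 3.5). The group $\ocM_v$ has Weyl group $W$. Since an inner twist changes $\theta$ only by an element of $W$, its Frobenius acts on $\C[V]^W$ as $\theta$ does.

Choose basic invariants of $W$ and of $W'$ which are eigenvectors of $\theta$. Let $d_i$, $d'_i$ be their degrees and $\epsilon_i$, $\epsilon'_i$ their eigenvalues. Steinberg's order formula ([St], \S11) gives
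$$e'_v=\prod_i(q_v^{d_i}-\epsilon_i)\Big/\prod_i(q_v^{d'_i}-\epsilon'_i).$$
The polynomial ring $\C[V]^{W'}$ is finite, hence free, over the polynomial ring $\C[V]^W$. So $\prod(1-\epsilon_iy^{d_i})/\prod(1-\epsilon'_iy^{d'_i})$ is the graded trace of $\theta$ on the finite-dimensional space $\C[V]^{W'}\otimes_{\C[V]^W}\C$. It is therefore a polynomial in $y$ whose coefficients are algebraic integers. The rational number $e'_v$ is the value of the reciprocal polynomial at $q_v$.
\end{proof}

\para{2.4} We use the following theorem ([DR]; see also [CN]). Let $F$ be totally real, let $\psi$ be a one-dimensional character of finite order of ${\rm Gal}(\overline F/F)$, and let $\kappa$ be the $p$-adic cyclotomic character. Then, for every integer $m\geqslant2$ and every $\sigma\in{\rm Gal}(\overline F/F)$,
\begin{equation}\label{DR}
\big(1-\psi(\sigma)\kappa(\sigma)^m\big)\,L(1-m,\psi)\quad\text{is $p$-integral.}
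\end{equation}
(The Euler factors above $p$ do not matter: they are $p$-adic units because $m\geqslant 2$.)

\begin{lemm}
Let $p$ be an odd prime not dividing $D_k$, and let $Z(1-m)$ be a factor of $\cR$, so that $2\leqslant m\leqslant N$.

{\rm(i)} In cases {\rm(a)} and {\rm(c)}, $\ord_pZ(1-m)\geqslant0$ if $p-1\nmid2m$, and $\ord_pZ(1-m)\geqslant-1$ if $p\nmid m$.

{\rm(ii)} In all cases, $\ord_pZ(1-m)\geqslant0$ if $p>2N+1$.
\end{lemm}

\begin{proof}
As $p$ is unramified in $k$, there is $\tau\in{\rm Gal}(\overline k/k)$ such that $g=\kappa(\tau)$ generates $\Z_p^\times$ topologically. If $Z$ is the $L$-function of a character of order at most $2$, then \eqref{DR} with $\sigma=\tau^2$ gives $(1-g^{2m})Z(1-m)\in\Z_p$. This proves both assertions for such $Z$.

There remains the factor $\zeta_{\ell|k}(-3)$ in case (b). Here $\zeta_{\ell|k}$ is either a product of two cubic $L$-functions of $k$, or a cubic $L$-function of the totally real quadratic extension of $k$ inside the normal closure of $\ell/k$. Take $\sigma=\tau^6$, which is trivial on that normal closure. The number $1-g^{24}$ is a unit for $p>13=2N+1$.
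\end{proof}

\begin{prop}
{\rm(i)} If $p\nmid s$, then $\ord_p\cR+\ord_pe'_v\leqslant0$ for every $v$.

{\rm(ii)} If $p>2N+1$ and $p\nmid D_k$, then every factor of $\cR$ is a $p$-adic unit.
\end{prop}

\begin{proof}
For a prime $p\nmid s$, the left side of \eqref{basic} is a $p$-adic unit. So (i) follows from \eqref{rat} and Lemma 1. In (ii), the factors are $p$-integral by Lemma 2, while $\ord_p\cR\leqslant 0$ by (i).
\end{proof}

\section{Discriminant bounds}

\para{3.1} We quote the following unconditional facts. The first two are instances of Odlyzko's bounds (see [Mart], [O], and Table 1 of [V]). The third is the beginning of the classical tables of totally real fields (see [V]).

\begin{itemize}
\item[(i)] A number field of degree at least $12$, resp.\ $22$, has root discriminant greater than $7$, resp.\ $10.2$.
\item[(ii)] A totally real field of degree at least $3$, $5$, $6$, $9$ has root discriminant greater than $3.6$, $6.5$, $7.9$, $11.8$ respectively.
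\item[(iii)] Exactly eight totally real cubic or quartic fields have root discriminant less than $6.35$. Their discriminants are $49$, $81$, $148$, $169$, $229$ and $725$, $1125$, $1600$.
\end{itemize}

\para{3.2} Let $F$ be a number field of degree $m=r_1+2r_2$, and let $M=(4/\pi)^{r_2}(m!/m^m)D_F^{1/2}$ be its Minkowski bound. Each ideal class contains an integral ideal of norm at most $M$. Hence $h_F\leqslant M^2\zeta_F(2)\leqslant M^2(\pi^2/6)^m$. We write this classical estimate as
\begin{equation}\label{class}
2^{r_1+r_2}h_F\leqslant(8/\pi^2)^{r_2}\gamma_mD_F,\qquad\gamma_m=(\pi^2/3)^m(m!/m^m)^2 .
\end{equation}
The sequence $\gamma_m$ decreases, since $\gamma_{m+1}/\gamma_m\leqslant\pi^2/12$. Also $\gamma_2<2.8$ and $\gamma_4<1.1$.

For totally real $F$, let $\Sigma(F)\subset F^\times/F^{\times2}$ consist of the classes of totally positive $y$ such that $(y)=\mathfrak a^2$ for some fractional ideal $\mathfrak a$. Let $U_F^+$ be the group of totally positive units and $Cl^+(F)$ the narrow class group. The map $\Sigma(F)\to Cl(F)$, $y\mapsto[\mathfrak a]$, has kernel $U_F^+/U_F^2$, and its image is that of the $2$-torsion subgroup $Cl^+(F)[2]$. The kernel of $Cl^+(F)\to Cl(F)$ is killed by $2$ and has order $[U_F^+:U_F^2]\leqslant2^{m-1}$. Therefore
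\begin{equation}\label{narrow}
\#\Sigma(F)=\#Cl^+(F)[2]\leqslant2^{m-1}h_F.
\end{equation}

\para{3.3} In cases (a), (b), (c) respectively, put
$$t=\prod_F\tfrac12\#\Sigma(F),\qquad t=\#\Sigma(\ell),\qquad t=2^dh_\ell,$$
where $F$ runs over the one or two fields whose product is $L$. The first inequality below adapts [BP], \S5, and [PY3], 8.1.

\begin{prop}
If $k\neq\Q$, then $\Phi(\rho)^df^{7/2}\leqslant t\leqslant D_k^{\,c}f$. In particular,
\begin{equation}\label{main}
\Phi(\rho)\,f^{5/(2d)}\leqslant\rho^c.
\end{equation}
\end{prop}

\begin{proof}
Put $a=2$ in cases (a), (b) and $a=s$ in case (c), so that $C\subset R_{L/k}(\mu_a)$. Let $\Delta'$ be the image of $\Delta$ in $L^\times/L^{\times a}$. For a finite place $v$, let $i_v$ be the order of the image of $\Delta'$ under $y\mapsto(\ord_wy\bmod a)_{w|v}$. We first show that $i_v\leqslant e_v$.

Suppose that $G$ is quasi-split over $k_v$ and $P_v$ is special. Let $T$ be the centralizer of a maximal $k_v$-split torus whose apartment contains $x_v$. The group $P_v$ is transitive on the apartments through $x_v$, and it contains representatives of the relative Weyl group. So each $\gamma\in\Pi$ lies in $\varphi(P_v)z$ for some $z$ in the maximal compact subgroup of $(T/C)(k_v)$. Fix a Borel $k_v$-subgroup containing $T$. For $w|v$, the projection $C\to\mu_a$ over $L_w$ is the restriction of a unique dominant minuscule weight $\lambda$ of $T$. By uniqueness, $\lambda$ is defined over $L_w$. Then $\lambda^a$ is a character of $T/C$, and the image of $\delta(\gamma)$ in $L_w^\times/L_w^{\times a}$ is represented by the unit $\lambda^a(z)$. Thus $i_v=1<e_v$.

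At the other places \eqref{local} applies. Note that in cases (b) and (c) the elements of $\Delta'$ have norm in $k^{\times a}$. It follows that $i_v\leqslant s$ for all $v$, and that $i_v\leqslant2$ if $v$ ramifies in $\ell$. If $v$ is unramified, then $n_v=n$ and $s\leqslant2^{n+1}/3$. If $v$ is ramified, then $n_v\geqslant2$ and $e_v\geqslant 8/3$. So $i_v\leqslant e_v$ for every $v$.

Next let $\Delta_0\subset\Delta'$ be the subgroup of classes all of whose valuations are divisible by $a$. Its index is at most $\prod_v i_v$. We claim that
\begin{equation}\label{index}
\#\Delta/\#C(k)\leqslant t\prod_vi_v.
\end{equation}
In cases (a) and (b) we have $\Delta\cong\Delta'$, and the elements of $\Delta'$ are totally positive because $\Pi\subset\varphi(G(k_v))$ for real $v$. So $\Delta_0\subset\prod_F\Sigma(F)$. Moreover $C(k)=\prod_F\{\pm1\}$ in case (a). This gives \eqref{index} in these two cases.

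In case (c), the kernel of $\Delta\to\Delta'$ has order at most $\#\mu_s(k)\leqslant2$, and $C(k)=\mu_s(\ell)$. The norm map $U_\ell/U_\ell^s\to U_k/U_k^s$ has a source of order $\#\mu_s(\ell)\,s^{d-1}$. Its image contains the squares, so it has order at least $(s/2)^{d-1}$. Its kernel thus has order at most $\#\mu_s(\ell)\,2^{d-1}$. That kernel contains the kernel of the map $\Delta_0\to Cl(\ell)$ sending $y$ to the class of $\mathfrak a$, where $(y)=\mathfrak a^s$. Hence $\#\Delta_0\leqslant\#\mu_s(\ell)\,2^{d-1}h_\ell$, and \eqref{index} follows.

Now \eqref{basic}, \eqref{vol} and \eqref{index} give $\Phi(\rho)^df^{7/2}\leqslant t$. Finally, by \eqref{class}, \eqref{narrow} and $d\geqslant 2$,
\begin{gather*}
{\rm (a)}\ \ \tfrac12\#\Sigma(F)\leqslant\tfrac14\gamma_2D_F<D_F,\qquad
{\rm (b)}\ \ t\leqslant\tfrac12\gamma_4D_\ell<D_\ell,\\
{\rm (c)}\ \ t\leqslant(8/\pi^2)^2\gamma_4D_\ell<D_\ell .
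\end{gather*}
In each case $t\leqslant D_k^{\,c}f$.
\end{proof}

\section{$G$ of arbitrary type and $k\neq\Q$}

\para{4.1} In this section $d\geqslant2$, so $\rho\geqslant\sqrt5$.

\begin{prop}
We have $N\leqslant18$, and one of the following holds:

{\rm(i)} $d=2$, $\rho<6$, and $\zeta_k(-5)$ is a factor of $\cR$;

{\rm(ii)} $d\geqslant3$, $\rho<6.35$, and $\zeta_k(-3)$ is a factor of $\cR$.
\end{prop}

\begin{proof}
The function $\Phi(x)/x^c$ is increasing. So, by \eqref{main}, $\Phi(x)>x^c$ implies $\rho<x$. The numerical values below follow from
$$\beta_1(x)=x^{3/2}/4\pi^2,\qquad \beta_{m+1}(x)=\beta_m(x)\,(m+1)x/2\pi.$$

At $x=\sqrt5$ we have $\beta_m<1$ exactly for $m\leqslant7$. Also $\beta_1\cdots\beta_7>10^{-6}$, and $\beta_m>10^7$ for $m\geqslant18$. If $N>18$, then $c\leqslant2$ and no exponent $\leqslant7$ is repeated. Hence $\Phi(\sqrt5)>10$, which contradicts $\rho\geqslant\sqrt5$. So $N\leqslant18$.

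By 2.2, $\zeta_k(-5)$ is a factor of $\cR$ except in type $B_2=C_2$, and $\zeta_k(-3)$ is a factor except for $E_6$, $E_7$ and triality forms. The proposition therefore follows from the next four observations.

\smallskip
$\bullet$ {\it Classical types with $n\geqslant3$, triality excluded.} At $x=6$ we have $\beta_1\beta_5>13$, $\beta_2\beta_4>5$, and $\beta_m>2$ for $m\geqslant3$. So $\Phi(6)>26$ in types $B_n$, $C_n$, where $c=1$, and $\Phi(6)>52$ in types $A_n$, $D_n$, where $c=2$. Hence $\rho<6$.

\smallskip
$\bullet$ {\it Types $E_6$ and $E_7$.} At $x=\pi$ we have $\beta_1>\beta_1\beta_4>0.05$, $\beta_m>1$ for $m\geqslant5$, and $\beta_{11}>5000$. So $\Phi(\pi)>250$. Hence $\rho<\pi$, and $d=2$ by 3.1(ii).

\smallskip
$\bullet$ {\it Triality forms.} Let $\rho_\ell$ be the root discriminant of $\ell$, so that $f^{1/d}=(\rho_\ell/\rho)^3$. Then \eqref{main} says that
$$\rho^{7/2}\rho_\ell^{15/2}\leqslant(2\pi)^{16}/4320<1.4\cdot10^9.$$
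Both $3.6^{7/2}\,11.8^{15/2}$ and $6^{7/2}\,7.9^{15/2}$ exceed $2\cdot10^9$. As $\ell$ is totally real of degree $3d$, 3.1(ii) gives first $d=2$ and then $\rho<6$.

\smallskip
$\bullet$ {\it Type $B_2$.} The complex dimension of $X$ is $3r$, and it is even because $\chi(\Pi)>0$ ([Se], Proposition 23). So $r\geqslant2$. Further, $G$ is the spin group of an anisotropic quadratic form in five variables. By the Hasse--Minkowski theorem this form is definite at some real place. Hence $d\geqslant3$.

Here $\Phi(x)>x^5/10255$, so Proposition 2 gives $\rho^4<10255$ and $\rho^5<10255\,t^{1/d}$. By \eqref{narrow}, $2t$ is a power of $2$, and the narrow Hilbert class field of $k$ has degree at least $2td$ over $\Q$. Its root discriminant is $\rho<10.1$. By 3.1(i), $2td<22$, so $t\leqslant2$. Then $\rho<7$, so $2td<12$ and $t\leqslant1$. Therefore $\rho<10255^{1/5}<6.35$.
\end{proof}

\para{4.2} By Proposition 3 and 3.1, $k$ is one of the ten real quadratic fields with $D_k<36$ or one of the eight fields in 3.1(iii). The relevant factors of $\cR$ are as follows; the numerators are written as products of primes.
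{\renewcommand{\arraystretch}{1.3}
$$\begin{array}{c|ccccc}
D_k&5&8&12&13&17\\
\zeta_k(-5)&67/630&19^2/252&41^2/126&109\cdot307/1638&5791/63\\ \hline
D_k&21&24&28&29&33\\
\zeta_k(-5)&17971/63&3623/6&2\cdot173\cdot257/63&23537/14&74231/21
\end{array}$$

$$\begin{array}{c|cccc}
D_k&49&81&148&169\\
\zeta_k(-3)&79/210&199/90&577/30&103\cdot109/390\\ \hline
D_k&229&725&1125&1600\\
\zeta_k(-3)&31\cdot43/15&541/15&2\cdot13\cdot97/15&11\cdot19\cdot83/30
\end{array}$$}

For $D_k\neq8$, the numerator has a prime divisor $p>37\geqslant2N+1$ with $p\nmid D_k$. This contradicts Proposition 1(ii).

Let $D_k=8$. If $N\leqslant7$, the prime $19$ gives the same contradiction. If $N\geqslant8$, then $\zeta_k(-7)=24611/240$ is a factor of $\cR$, and we use the prime $24611$. We conclude that $k=\Q$.

\para{4.3} Most of these values also appear in [PY3], 4.4. Here is how to verify all of them directly.

Fifteen of the fields are abelian: the quadratic fields, the cubic fields of conductors $7$, $9$, $13$, and the fields $\Q(\cos\frac{2\pi}{15})$ and $\Q(\sqrt2,\sqrt5)$. For these, $\zeta_k(1-m)=\prod_\psi(-B_{m,\psi}/m)$, where $\psi$ runs over the Dirichlet characters of $k$ and $B_{m,\psi}$ is the generalized Bernoulli number ([W], Chapter 4).

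For the other three fields, $\kappa$ is surjective for every $p$, except that its image is the group of squares when $D_k=725$ and $p=5$. So by \eqref{DR} the number
$$240\,\zeta_k(-3)=240\,D_k^{7/2}\Big(\frac3{4\pi^4}\Big)^d\zeta_k(4)$$
is an integer. The prime ideals of norm greater than $30$ contribute to $\zeta_k(4)$ a factor between $1$ and $\exp(d/81000)$. The remaining Euler factors give the following intervals, each of which contains exactly one integer.
{\small
$$\begin{array}{cllc}
D_k&\text{polynomial}&\text{prime ideal norms}\leqslant30&240\,\zeta_k(-3)\in\\
148&x^3-x^2-3x+1&2,5,13,17,19,23,25,27,29&[4615.9,\ 4616.2]\\
229&x^3-4x-1&2,4,7,13,23,27,29&[21327.8,\ 21328.8]\\
725&x^4-x^3-3x^2+x+1&11,11,16,19,19,25,29&[8655.9,\ 8656.5]
\end{array}$$}

\section{$G$ of arbitrary type and $k=\Q$}

\para{5.1} A Galois orbit of simple roots is distinguished in the Tits index of $G$ over $\Q$ if its elements are distinguished over every completion of $\Q$ ([PR], Proposition 7.1). In Bourbaki's numbering, consider the orbit
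$$\{\alpha_1,\alpha_n\}\ \text{ for }A_n,\qquad\{\alpha_1\}\ \text{ for }B_n,E_7,\qquad\{\alpha_2\}\ \text{ for }C_n,D_n,E_6.$$
By Table II of [Ti1], these roots are distinguished in every noncompact hermitian real form. They are also distinguished in every form over a nonarchimedean local field, except for the nonsplit inner forms of type $A_n$.

Since $G$ is $\Q$-anisotropic, it must be of type $A_n$. This proves Theorem 1. Moreover, $N=n+1=s\geqslant6$, and there is a prime $q$ such that $G(\Q_q)\cong{\rm SL}_{N/\fd}(\mathfrak D)$, where $\mathfrak D$ is a central division algebra over $\Q_q$ of degree $\fd>1$. Then $\ocM_q={\rm SL}_N$, and $\oM_q(\F_q)$ is isomorphic to a subgroup of ${\rm GL}_{N/\fd}(\F_{q^\fd})$.

\para{5.2} As $N\geqslant6$, Bertrand's postulate provides a prime $j\geqslant5$ with $N/2<j<N$. Put
$$u=1+q+\dots+q^{j-1}.$$
We show that $u$ divides $j(2j+1)$.

Let $p\neq j$ be a prime divisor of $u$. Then $q$ has order $j$ modulo $p$. So $p\equiv1\pmod{2j}$, and in particular $p>N$. Since $j\nmid N$ and $j\fd>N$, none of $\fd,2\fd,\dots,N$ is divisible by $j$. Hence $p$ does not divide $\#\oM_q(\F_q)$, whereas $u$ divides $\#{\rm SL}_N(\F_q)$. By Proposition 1(i),
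$$1\leqslant\ord_pu\leqslant\ord_pe'_q\leqslant-\ord_p\cR.$$

Now $\cR$ has exactly one factor $Z(1-m)$ for each $m=2,\dots,N$. By Lemma 2(i), $p$ can occur in its denominator only if $p-1$ divides $2m$, and then only to the first power. As $2j\mid p-1$ and $m<2j$, this forces $m=j$ and $p=2j+1$. Thus $p=2j+1$ and $\ord_pu=1$.

If $j\mid u$, then $q\equiv1\pmod j$, so $u\equiv j\pmod{j^2}$. It follows that $u$ divides $j(2j+1)$.

For $j\geqslant7$, however, $u\geqslant2^j-1>j(2j+1)$. For $j=5$, either $u=31$ or $u\geqslant121$, so $u$ does not divide $55$. This contradiction proves Theorem 2.\qed

\para{5.3} For $n=4$ one would have to take $j=3$, and then $q=2$ gives $u=7=2j+1$. This exception is realized: the arithmetic fake ${\bf P}^4_\C$ of [PY2] come from division algebras over $\Q(\sqrt{-7})$ ramified at the places above $2$.

\end{document}
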